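# A short proof that compact group actions with a free point are determined by two vector fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turiel and Viruel proved that a compact connected Lie group acting on a connected manifold with a free point is the automorphism group of two complete vector fields. We give a short elementary proof, which also covers disconnected groups. On each member of a dense family of disjoint tubes, the two fields are given by an explicit formula, up to a positive factor.

## 1. Introduction

Manifolds are Hausdorff, second countable and without boundary. Manifolds, actions, diffeomorphisms and vector fields are $C^\infty$. We write $\operatorname{Aut}(X,Y)$ for the group of diffeomorphisms preserving each of the vector fields $X$ and $Y$. A point of a $G$-manifold $M$ is *free* if its stabilizer is trivial. If a free point exists, the action is effective and we regard $G$ as a subgroup of $\operatorname{Diff}(M)$.

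**Theorem.** *Let a compact Lie group $G$ act on a connected manifold $M$ with a free point. Then there are complete vector fields $X,Y$ on $M$ such that $\operatorname{Aut}(X,Y)=G$.*

**Previous work.** For connected $G$ this is the main theorem of Turiel and Viruel [TV3, Theorem 1.1]. They had earlier shown that effective actions of finite groups (when $\dim M\ge 2$) and effective non-transitive actions of tori are determined by one vector field, up to its flow [TV1, TV2].

The proof in [TV3, §§2–5] is the only one I know of. It lifts a Morse gradient field from the orbit space by a connection. It then puts the field in normal form on the basins of the sources, using Sternberg's linearization theorem and a cohomological equation. Next it classifies the automorphisms of this normal form through an auxiliary Lie algebra, and removes the unwanted ones by extra zeros and a condition on 5-jets. Non-free actions are treated in a further step.

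**What is new.** The proof below uses no Morse theory, connections, linearization or normal forms, and no result of [TV1, TV2, TV3]. It treats free and non-free actions together, and $G$ need not be connected. It rests on the following observation, which holds because automorphisms commute with flows.

> $(\ast)$ If two elements of $\operatorname{Aut}(X,Y)$ agree at a point, they agree along the $X$-trajectory and the $Y$-trajectory of that point.

Thus there is nothing to classify on a region where any two points can be joined by following trajectories of $X$ and $Y$. We produce such regions by letting $X$ move a coordinate $t$, and letting $Y$ point along the $j$-th vector of an invariant frame when $t=j$.

Section 3, which is not needed for the Theorem, shows that for connected $G$ the same formula determines $G$ even among homeomorphisms.

**Borrowed ideas.** Three devices come from [TV2, TV3]: labelling orbits by orders of vanishing, damping a field so that it extends by zero, and concluding with an invariant metric. Reaching every point by means of two flows is a classical idea of control theory [LS]. The treatment of the special case $M=G$ is also classical; compare [SU] and, for the use of roots, [Ku].

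**Standard facts used.** Put $k=\dim M-\dim G$, and fix a $G$-invariant Riemannian metric on $M$, obtained by averaging. A *tube* is a relatively compact invariant open subset of $M$, identified equivariantly and diffeomorphically with $G\times\mathbb R^k$. Here $G$ acts by left multiplication on the first factor.

* **(a)** Every invariant open neighbourhood of a free point contains a tube. This is the invariant tubular neighbourhood theorem [Br, §VI.2], applied to a free orbit.
* **(b)** Under the hypotheses of the Theorem, the free points are dense [Br, Theorem IV.3.1]. This is also used in [TV3]. A short proof is recalled in the Appendix.
* **(c)** Two isometries of a connected Riemannian manifold that agree on a nonempty open set are equal [Le, Proposition 5.22].

For $k=0$ we also use Kronecker's theorem and the root space decomposition [BD, Chapters I and V]. Both are stated where they occur.

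## 2. Proof of the Theorem

Assume first that $k\ge1$.

### Step 1. Fill $M$ densely with tubes

Choose a maximal family of pairwise disjoint tubes. By second countability it is finite or countable, so we can number its members $U_1,U_2,\dots$. Their union $U$ is dense. Otherwise the invariant open set $M\setminus\overline U$ would contain a free point by (b), and hence a further tube by (a).

### Step 2. Define two fields on each tube

Let $x\in\mathbb R^k$ be the second component on $U_i=G\times\mathbb R^k$, and let $t$ be the last coordinate of $x$. Splitting off $t$, write
$$U_i=H\times\mathbb R,\qquad\text{where } H \text{ is the Lie group } G\times\mathbb R^{k-1}.$$
Let $E_1,\dots,E_n$ be a basis of the left-invariant vector fields on $H$. Together with $E_0=\partial/\partial t$, they form a $G$-invariant frame on $U_i$. Let $\ell_0,\dots,\ell_n$ be the Lagrange polynomials with nodes $0,\dots,n$. Thus $\ell_j$ equals $1$ at $j$ and $0$ at the other nodes, and $\sum_j\ell_j\equiv1$.

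Define invariant vector fields $X',Y'$ on $U$ by
$$\boxed{\;X'=\frac{\partial}{\partial t},\qquad Y'=|x|^{2i}\sum_{j=0}^{n}\ell_j(t)\,E_j\qquad\text{on }U_i.\;}$$

### Step 3. Extend them to $M$

Take a locally finite partition of unity $(\beta_\nu)_{\nu\ge1}$ on $U$ by invariant functions with compact support. One is obtained by pulling back a partition of unity from the factor $\mathbb R^k$ of each tube. Extended by zero, $\beta_\nu X'$ and $\beta_\nu Y'$ are smooth compactly supported fields on $M$.

Choose $\varepsilon_\nu>0$ so small that $\varepsilon_\nu\beta_\nu X'$, $\varepsilon_\nu\beta_\nu Y'$ and their covariant derivatives up to order $\nu$ are bounded by $2^{-\nu}$. The series
$$X=\sum_\nu\varepsilon_\nu\beta_\nu X',\qquad Y=\sum_\nu\varepsilon_\nu\beta_\nu Y'$$
converge uniformly with all derivatives, so they define smooth invariant fields on $M$. Outside $U$ both vanish. On $U$ they are $X'$ and $Y'$ multiplied by the positive smooth function $\sum_\nu\varepsilon_\nu\beta_\nu$.

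A nonconstant trajectory of $X$ or $Y$ stays in $U$, hence in a single $U_i$, which is relatively compact. So $X$ and $Y$ are complete. By invariance, $G\subset\operatorname{Aut}(X,Y)$.

A positive factor changes neither unparametrized trajectories nor orders of vanishing. The boxed formula therefore gives the following three properties on $U_i$.

1. The trajectories of $X$ are the lines $\{h\}\times\mathbb R$.
2. For $1\le j\le n$, the trajectory of $Y$ through $(h,j)$ is $\{(h\exp(sE_j),\,j):s\in\mathbb R\}$. Indeed, on the slice $t=j$ we have $Y'=|x|^{2i}E_j$ and $x\neq0$.
3. The zeros of $Y$ in $U_i$ form the single orbit $O_i=G\times\{0\}$, and each has order exactly $2i$. Indeed, $\sum_j\ell_j(t)E_j$ never vanishes.

The order of a zero is the lowest degree occurring in the Taylor series of the field at that point. It is preserved by diffeomorphisms.

### Step 4. Every automorphism lies in $G$

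Let $F\in\operatorname{Aut}(X,Y)$. Since $U=\{X\ne0\}$, property 3 says that $O_i$ is exactly the set of points of $M$ where $X\neq0$ and $Y$ has a zero of order $2i$. Hence $F(O_i)=O_i$ for every $i$.

Let $C$ be a connected component of some $U_i$. It contains a point $p=(h_0,0)$ of $O_i$, and $C=h_0H^\circ\times\mathbb R$, where $H^\circ$ is the identity component of $H$. As $O_i$ is an orbit, $F(p)=gp$ for some $g\in G$. By properties 1 and 2, for any $h\in H$, $s\in\mathbb R$ and $1\le j\le n$ we can travel along trajectories as follows:
$$(h,0)\ \xrightarrow{\ X\ }\ (h,j)\ \xrightarrow{\ Y\ }\ (h\exp(sE_j),\,j)\ \xrightarrow{\ X\ }\ (h\exp(sE_j),\,0).$$
The elements $\exp(sE_j)$ generate $H^\circ$. Starting from $p$ we therefore reach all of $h_0H^\circ\times\{0\}$, and then, along $X$, all of $C$. By $(\ast)$, $F=g$ on $C$.

So on each component of $U$, the map $F$ agrees with some element of $G$. It therefore preserves the metric tensor on the dense set $U$, and by continuity on all of $M$. Thus $F$ is an isometry that agrees with an element of $G$ on a nonempty open set. By (c), $F\in G$. This proves the Theorem for $k\geq1$.

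### The case $k=0$

A free orbit is now open and compact, so it is all of $M$. Thus $M=G$ with the action by left translations, and $G$ is connected. We choose $X$ and $Y$ in the Lie algebra $\mathfrak g$ of left-invariant fields. Such fields are complete and $G$-invariant.

Let $T$ be a maximal torus, with Lie algebra $\mathfrak t$. By Kronecker's theorem there is $X\in\mathfrak t$ with $\exp(\mathbb RX)$ dense in $T$. The root space decomposition is
$$\mathfrak g_{\mathbb C}=\mathfrak t_{\mathbb C}\oplus\bigoplus_\alpha\mathfrak g_\alpha,$$
where the $\mathfrak g_\alpha$ are complex lines on which $T$ acts by distinct nontrivial characters. Choose $Y\in\mathfrak g$ with a nonzero component in every $\mathfrak g_\alpha$. This only requires avoiding finitely many proper subspaces of $\mathfrak g$.

Let $K$ be the closure of the group generated by $\exp(\mathbb RX)$ and $\exp(\mathbb RY)$. It is a Lie subgroup containing $T$. Its complexified Lie algebra is therefore $T$-invariant and contains $\mathfrak t_{\mathbb C}$ and $Y$. Hence it contains every weight component of $Y$, and so every $\mathfrak g_\alpha$. Thus $K=G$.

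The flows of $X$ and $Y$ are the right translations by $\exp(sX)$ and $\exp(sY)$. By $(\ast)$ and continuity, any $F\in\operatorname{Aut}(X,Y)$ agrees with left translation by $F(e)$ on $K=G$. This completes the proof of the Theorem. $\qquad\blacksquare$

## 3. A complement: homeomorphisms

The last question of [TV3] asks whether its results hold in the continuous or analytic classes. The construction above answers one version of this question, in which the action is smooth and the automorphisms are only continuous.

**Proposition.** *If $G$ is connected, the fields in the Theorem can be chosen so that every homeomorphism of $M$ commuting with both flows belongs to $G$.*

*Proof.* Observation $(\ast)$ holds for such homeomorphisms, so for $k=0$ the proof above applies unchanged.

Let $k\ge1$. By the principal orbit theorem [Br, Theorem IV.3.1] and (a), the free points form a dense open set, which is a principal $G$-bundle over a connected $k$-manifold $B$. Give $B$ a complete metric. The complement of the cut locus of a point is open and dense in $B$, and is diffeomorphic to a star-shaped open subset of $\mathbb R^k$ [Le, Theorem 10.34]. Every such subset is diffeomorphic to $\mathbb R^k$ [GT], and the bundle is trivial over it. So $M$ has a dense invariant open subset $U_1\cong G\times\mathbb R^k$.

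Carry out Steps 2 and 3 with $U=U_1$. As $U_1$ need not be relatively compact, take the bounds in Step 3 with respect to a complete metric on $M$. Then $X$ and $Y$ are bounded, hence complete.

A homeomorphism $F$ commuting with both flows preserves the set of stationary points of each. It therefore preserves $O_1=\{X\ne0,\ Y=0\}$. Since $U_1$ is connected, the second paragraph of Step 4 gives $g\in G$ with $F=g$ on $U_1$. By density, $F=g$ on $M$. $\qquad\blacksquare$

## Appendix. The standard proof of (b)

Let $S$ be the closure of the set of free points. It is nonempty and $M$ is connected, so it suffices to show that $S$ is open. Given $p\in S$, choose $r>0$ such that any two points of the ball $B(p,3r)$ are joined by a minimizing geodesic. We show that every $y\in B(p,r)$ lies in $S$.

Some free orbit $O$ meets $B(p,r)$, and we may assume $y\notin O$. Let $q$ be a point of $O$ nearest to $y$. Then $q\in B(p,3r)$, so there is a minimizing geodesic $\gamma$ from $y$ to $q$.

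Suppose that $g\in G$ fixes an interior point $z$ of $\gamma$. Follow $\gamma$ from $y$ to $z$, and then $g\gamma$ from $z$ to $gq$. This is again a shortest path from $y$ to $O$, so it is an unbroken geodesic. It starts along $\gamma$ and has the same length, so it equals $\gamma$. Hence $gq=q$, and $g=e$. All interior points of $\gamma$ are therefore free, and $y\in S$. $\qquad\blacksquare$
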